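\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimax optimal estimators of interventional (transported) direct and indirect effects with multiple mediators and multiple intermediate confounders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interventional direct and indirect effects remain identified when variables affected by the exposure confound the mediator-outcome relationship. To allow both these intermediate confounders and the mediators to be multivariate, Rudolph, Williams and D\'iaz expressed the efficient influence function through regressions and a density ratio, with no conditional density. We determine the minimax rate for this estimation problem, transported or not, as a function of the accuracy of the nuisance estimates. It is not the usual product of errors. If the regressions have error $\eps$, the weights have error $\delta$, and no conditional density is estimated, the rate is
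\[
n^{-1/2}+\min\{\eps,\ \delta,\ \eps\,\delta^{1/2}K^{1/4}\},
\]
where $K$ is the smaller of the numbers of values of the confounder and the mediator. Thus, for continuous variables, no estimator has second-order bias in this parameterization. For a binary confounder, the common nuisance rate needed for $\sqrt n$-consistency is $n^{-1/3}$. An estimate of one conditional density, obtainable by classification, restores the product rate. We give an estimator that attains the minimax rate in every regime, and conditions under which it is efficient.
\end{abstract}

\section{Introduction}

Mediation analysis asks how much of the effect of an exposure is carried by a given set of intermediate variables. In the Moving to Opportunity trial, for example, one may ask how much of the effect of a housing voucher on adolescent behavior is carried by the school environment \citep{RWD}. The question is hard because 1) other consequences of the voucher, such as neighborhood poverty, confound the relationship between schools and behavior; 2) these \emph{intermediate confounders}, $Z$, are multivariate; and 3) so are the mediators, $M$. The first feature generally prevents identification of natural effects \citep{Avin}, but not of interventional direct and indirect effects (IDE/IIE; \citealp{VVR}). The other two make estimation difficult.

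Nonparametric estimators of the IDE/IIE are built from the efficient influence function (EIF). \citet{Diaz} and \citet{Benkeser} give estimators that are efficient when products of nuisance errors are $o(n^{-1/2})$, and \citet{RD} extend the approach to effects transported to a new population. These estimators integrate against an estimated conditional density of $Z$ or $M$, as does the recent estimator of \citet{Ham} for clustered data. To avoid such densities, \citet{RWD} rewrite the EIF in terms of regressions and a ratio $h_Z$ of two conditional densities of $Z$ (their Theorems 1 and 2). They describe the resulting estimators as multiply robust and efficient, but give no conditions on nuisance rates. \citet{Liu} later proved a second-order expansion for multivariate $Z$ and $M$. Their theory assumes that each unit comes with an extra, conditionally independent draw of $Z$, which in practice is approximated by a permutation.

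It has therefore remained unclear what can be achieved from regressions and a density ratio alone. To our knowledge, none of this work gives a lower bound in terms of nuisance accuracy. The natural setting for one is the structure-agnostic framework of \citet{BKW}, in which the analyst knows only how accurate the nuisance estimates are. In that framework \citet{JS} show that the doubly robust product rate is optimal for a broad class of linear functionals of a regression. One might expect a product rate here as well.

We show that this expectation is false, and we find the correct rate.
\begin{enumerate}[1)]
\item Theorem~\ref{thm:main} gives the minimax rate up to constants, for every sample size, in the nontransported and transported settings. The outcome regression, its two partial means, the four weights and the two conditional densities each have their own accuracy, and the outcome regression may have any degree of $Z$-by-$M$ complexity.
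\item Theorem~\ref{thm:est} gives an estimator that attains this rate, with conditions for efficiency. When $Z$ or $M$ takes finitely many values, it is efficient at nuisance rates $o(n^{-1/3})$ without any density estimate. With one density estimate, rates $o(n^{-1/4})$ suffice for arbitrary $Z$ and $M$. Neither exponent can be improved.
\item Theorems~\ref{thm:nodr} and~\ref{thm:fixed} show that the density-ratio parameterization admits no uniformly doubly robust estimator, and that for continuous $Z$ and $M$ the loss of rate occurs at a single fixed distribution.
\end{enumerate}
The EIF of \citet{RWD} is correct. What fails is the inference from accurate estimates of its ingredients to an accurate estimate of the effect.

Section 2 fixes notation. Section 3 presents the minimax rate and the estimators, and Section 4 the limits to robustness. Section 5 explains the rate with binary variables, and Section 6 discusses limitations. All proofs are in the appendix.

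\section{Notation and background on interventional (in)direct effects}

We observe $n$ independent copies of $O=(W,A,Z,M,Y)$, with covariates $W\in[0,1]^d$, exposure $A\in\{0,1\}$ and outcome $Y\in[-1,1]$. In the transported setting we also observe a site indicator $S$, and $Y$ is seen only if $S=1$. To treat both settings together, let $R$ indicate the target population: $R=1$ for everyone in the nontransported setting, and $R=\one\{S=0\}$ in the transported one. Put $t=\P(R=1)$, and write $\E_W$ for expectation over the law of $W$ given $R=1$.

Densities of $Z$ and $M$ are taken with respect to given probability measures $\mu_Z$ and $\mu_M$ on Euclidean spaces. Each is either uniform on a finite set of at least two points, or atomless, as for a vector with a continuous coordinate. Let $K\in\{2,3,\dots,\infty\}$ be the smaller of their numbers of support points. For functions of $(z,m,w)$, write
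\[
\ip{f}{f'}_Z=\int ff'\dd\mu_Z,\qquad \ip{f}{f'}_M=\int ff'\dd\mu_M,\qquad \ip{f}{f'}=\iint ff'\dd\mu_Z\dd\mu_M .
\]
The last is a function of $w$. We put $\|f\|_w^2=\ip ff(w)$ and $\|f\|^2=\E_W\|f\|_W^2$.

Fix exposure levels $a'$ and $a^\star$, possibly equal. Conditionally on $R=1$, define the following.
\begin{itemize}
\item $g(a\mid w)=\P(A=a\mid W=w)$, abbreviated $g'$ for $a=a'$ and $g^\star$ for $a=a^\star$, and $e(a\mid m,w)=\P(A=a\mid M=m,W=w)$.
\item $j_a(z,m\mid w)$ is the density of $(Z,M)$ given $A=a$ and $W=w$. The two marginals of $j_{a'}$ are $q(z\mid w)$ and $p'(m\mid w)$, and the $M$-marginal of $j_{a^\star}$ is $p(m\mid w)$.
\end{itemize}
Let $b(z,m,w)$ be the mean of $Y$ given $(A,Z,M,W)=(a',z,m,w)$, and given $S=1$ in the transported setting. In that setting, let $c(z,m,w)$ be the probability of $S=1$ given $(A,Z,M,W)=(a',z,m,w)$.

The model $\mathcal M$ consists of all distributions that satisfy the following positivity conditions for a fixed $\kappa\ge8$: $g\ge1/\kappa$; $1/\kappa\le j_a\le\kappa$; and, in the transported setting, $t\geq 1/\kappa$ and $1/\kappa\le\P(S=1\mid A,Z,M,W)\le1-1/\kappa$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $\kappa$. We write $\wedge$ and $\vee$ for minimum and maximum.

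\subsection{Interventional direct and indirect effects}

Consider the mean outcome if the exposure were set to $a'$ and the mediators were drawn at random from their distribution under $a^\star$, given $W$. Under sequential exchangeability, \citet{VVR} identify it as
\begin{equation}\label{eq:theta}
\theta=\theta(a',a^\star)=\E_W\ip{b}{qp}.
\end{equation}
The IDE is $\theta(1,0)-\theta(0,0)$ and the IIE is $\theta(1,1)-\theta(1,0)$. Our results concern the statistical parameter \eqref{eq:theta} and do not use the causal assumptions.

\subsection{Transported interventional direct and indirect effects}

If in addition the outcome regression is common to the two sites, \citet{RD} identify the corresponding mean in the target site, $\theta^T$. With the conventions above it is again given by \eqref{eq:theta}. We therefore write $\theta$ for both parameters, and every result below covers both.

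\section{Optimal nonparametric estimators for $\theta$ and $\theta^T$}

\subsection{The efficient influence function and its bias}

The parameterization of \citet{RWD} uses the ratios
\[
h_Z=\frac{qp'}{j_{a'}},\qquad \rho=\frac{p}{p'}=\frac{g'}{g^\star}\,\frac{e(a^\star\mid m,w)}{e(a'\mid m,w)},\qquad h_M=h_Z\,\rho,
\]
and the partial means
\[
u=\ip bp_M,\qquad v=\ip bq_Z,\qquad \bar u=\bar v=\ip b{qp}.
\]
Here $h_Z$ is the ratio of the density of $Z$ given $(A,W)$ to its density given $(A,M,W)$, at $A=a'$. Each partial mean can be fitted by regression. For instance, $v$ is the regression of $bh_Z$ on $(M,W)$ among target units with $A=a'$.

Let $\alpha=\one\{A=a'\}h_M/g'$, multiplied by $\one\{S=1\}(1-c)/c$ in the transported setting. Writing $\eta$ for the collection of nuisance parameters, define
\[
U(O;\eta)=\alpha\,(Y-b)+R\left[\frac{\one\{A=a'\}}{g'}(u-\bar u)+\frac{\one\{A=a^\star\}}{g^\star}(v-\bar v)+\bar v\right].
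\]
Theorems 1 and 2 of \citet{RWD} state that the EIF of $\theta$ is $D=\{U(O;\eta)-R\theta\}/t$. Their one-step estimator is $\sum_iU(O_i;\hat\eta)/\sum_iR_i$. Throughout, $\hat\rho$, $\hat h_M$ and $\hat\alpha$ are computed from $\hat g,\hat e,\hat c,\hat h_Z$ by the formulas above.

\begin{proposition}[Exact bias]\label{prop:bias}
For any fixed, bounded fits $\hat\eta$ with bounded weights, $t^{-1}\E\, U(O;\hat\eta)-\theta=\Gamma_1+\Gamma_2$, where
\begin{align*}
\Gamma_1&=\E_W\big\{\ip{\hat u}{q}-\hat{\bar u}+\ip{\hat v}{p}-\ip{\hat b}{qp}\big\},\\
\Gamma_2&=t^{-1}\E\{(\hat\alpha-\alpha)(b-\hat b)\}
+\E_W\Big\{\Big(\frac{g'}{\hat g'}-1\Big)\big(\ip{\hat u}q-\hat{\bar u}\big)+\Big(\frac{g^\star}{\hat g^\star}-1\Big)\big(\ip{\hat v}p-\hat{\bar v}\big)\Big\}.
\end{align*}
\end{proposition}

The term $\Gamma_2$ is of second order, but $\Gamma_1$ is \emph{linear} in the errors. It does not disappear even if the regressions are perfect. Suppose that $g,e,c,b$ are known, and that $\hat u,\hat{\bar u},\hat v,\hat{\bar v}$ are the exact population regressions of their pseudo-outcomes. Then $\hat{\bar u}=\ip{\hat u}q$ and $\hat v=\ip{b\hat h_Z/h_Z}{q}_Z$, so the bias is
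\[
\E_W\ip{b\,(\hat h_Z/h_Z-1)}{qp}.
\]
The question is whether some other estimator can remove this term.

\subsection{Accuracy of the nuisance parameter estimates}

We regard the fits as fixed functions, as they are conditionally on a training sample. To cover the estimators that use densities, we also allow fits $\hat q$ and $\hat p$. Fits are \emph{admissible} if those of $b,u,v,\bar u,\bar v$ lie in $[-1,1]$, those of $g,e,c$ lie in $[\kappa^{-3},1-\kappa^{-3}]$, and those of $h_Z,q,p$ lie in $[0,\kappa^3]$. The true functions lie in these ranges, so truncation makes any fits admissible at no cost.

Given radii in $[0,1]$, we assume
\begin{equation}\label{eq:class}
\begin{gathered}
\|\hat b-b\|\le\eps_b,\quad\|\hat u-u\|\le\eps_u,\quad\|\hat v-v\|\le\eps_v,\quad\|\hat{\bar u}-\bar u\|\vee\|\hat{\bar v}-\bar v\|\le\eps_u\vee\eps_v,\\
\|\hat g-g\|\le\delta_g,\quad\|\hat e-e\|\le\delta_e,\quad\|\hat h_Z-h_Z\|\le\delta_h,\quad\|\hat c-c\|\le\delta_c,\\
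\|\hat q-q\|\le\gamma_Z,\quad\|\hat p-p\|\le\gamma_M .
\end{gathered}
\end{equation}
We take $\eps_b\le\eps_u\wedge\eps_v$, because the partial means are fitted from $\hat b$. We take $\delta_g\le\delta_e$, because $g$ is the simpler regression. In the nontransported setting $\delta_c=0$.

If $q$ is not estimated, put $\hat q\equiv1$, so that $\|\hat q-q\|\le\kappa$. This is the case $\gamma_Z=1$, since multiplying the radii by a constant changes only the constants below. The same applies to $p$. The estimators of \citet{RWD} use the conditional densities only through ratios, and so correspond to $\gamma_Z=\gamma_M=1$.

The rate also depends on how $Z$ and $M$ interact in the outcome regression. Let $\lambda_1(w)\ge\lambda_2(w)\ge\cdots$ be the singular values of the integral operator from $L_2(\mu_M)$ to $L_2(\mu_Z)$ with kernel $b(\cdot,\cdot,w)$. Given $1=\sigma_0\ge\sigma_1\ge\cdots\ge0$, with $\sigma_k=0$ for $k\ge K$, we assume
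\begin{equation}\label{eq:profile}
\E_W\sum_{l>k}\lambda_l^2(W)\le\sigma_k^2\qquad(k\ge0).
\end{equation}
By the Schmidt--Eckart--Young theorem, this says that $b$ is within $\sigma_k$ of a sum of $k$ products of a function of $(z,w)$ and a function of $(m,w)$. The choice $\sigma_k=\one\{k<K\}$ imposes no restriction.

Let $\mathcal P(\hat\eta)$ be the set of $\P\in\mathcal M$ that satisfy \eqref{eq:class} and \eqref{eq:profile}. The minimax risk is
\[
\mathcal R_n=\sup_{\hat\eta}\ \inf_{\hat\theta}\ \sup_{\P\in\mathcal P(\hat\eta)}\E_\P|\hat\theta-\theta(\P)| .
\]
The outer supremum is over admissible fits with $\mathcal P(\hat\eta)$ nonempty. The estimator may depend in any way on the sample, the fits, the radii and $\sigma$.

\subsection{The minimax rate}

Put $\eps_u'=\eps_u\wedge\gamma_M$ and $\eps_v'=\eps_v\wedge\gamma_Z$, and define
\begin{align*}
B_0&=\eps_b(\delta_g+\delta_e+\delta_h+\delta_c)+\delta_g(\eps_u'+\eps_v'),\\
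T&=\min\{\eps_u\gamma_Z,\ \eps_v\gamma_M,\ \gamma_Z\gamma_M\},\\
\Lambda&=\inf_{k\ge0}\ \max\big\{\delta_h\sigma_k,\ (\eps_u\eps_v\delta_h)^{1/2}k^{1/4}\big\},\\
B&=B_0+\min\{T,\ \delta_e\eps_v'+\Lambda\}.
\end{align*}
When $a'=a^\star$ we have $\hat\rho=\rho=1$, and the terms containing $\delta_e$ are to be deleted, here and in Theorem~\ref{thm:est}.

\begin{theorem}[Minimax rate for $\theta$ and $\theta^T$]\label{thm:main}
For every $n$, $d$ and $K$, all radii and every sequence $\sigma$ as above,
\[
\mathcal R_n\asymp n^{-1/2}+B .
\]
The lower bound holds with a binary outcome and with fits that are the nuisance parameters of a distribution in $\mathcal M$.
\end{theorem}

The term $B_0$ collects the familiar products. The remaining term is the cost of integrating against the product of two unknown conditional distributions. The cost is $T$ if it is paid with density estimates, and $\delta_e\eps_v'+\Lambda$ if it is paid with the density ratio. The term $\Lambda$ is the one that is not of second order.

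\begin{corollary}[Common accuracies]\label{cor}
Let all the radii $\eps_b,\eps_u,\eps_v$ equal $\eps$, and let all the weights have radius $\delta$. Then $\mathcal R_n$ is of the order of $n^{-1/2}$ plus the entry in Table~\ref{tab}. In the first three rows the same is true if $g,e,c$ and $b$ are known exactly. If $K\ge4$, the table also gives the minimax rates for the IDE and the IIE, where \eqref{eq:class} and \eqref{eq:profile} are imposed for each of $\theta(1,1)$, $\theta(1,0)$ and $\theta(0,0)$.
\end{corollary}

\begin{table}[ht]
\centering\footnotesize
\caption{Minimax rates beyond $n^{-1/2}$. No density is estimated in the first three rows. If $\eps=\delta=n^{-\beta}$, then $\mathcal R_n=O(n^{-1/2})$ if and only if $\beta\ge\beta_0$. Constants in the second row may depend on $\nu>0$.}
\label{tab}
\begin{tabular}{lll}
\toprule
Setting & Rate & $\beta_0$\\
\midrule
$K=\infty$, $b$ unrestricted & $\min\{\eps,\delta\}$ & $1/2$\\[2pt]
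$K=\infty$, $\sigma_k=(k+1)^{-\nu}$ & $\min\{\eps,\ \delta,\ \eps^{4\nu/(4\nu+1)}\delta^{(2\nu+1)/(4\nu+1)}\}$ & $(4\nu+1)/(12\nu+2)$\\[2pt]
$K<\infty$, $b$ unrestricted & $\min\{\eps,\ \delta,\ \eps\,\delta^{1/2}K^{1/4}\}$ & $1/3$ for fixed $K$\\[2pt]
Any $K$ and $\sigma$, with $\gamma_Z\wedge\gamma_M\le\delta$ & $\eps\delta$ & $1/4$\\
\bottomrule
\end{tabular}
\end{table}

In the first row, no estimator improves in rate on the better of weighting by $\hat\alpha$ and averaging $\hat{\bar v}$. The second row shows that a simpler interaction helps, but never brings the threshold below $1/3$.

\subsection{Corrected one-step estimator}

The estimator has three steps and a tuning parameter $\tau\in[0,\infty]$. We describe it for positive radii; a zero radius can be replaced by a sufficiently small positive one.

First, we make the partial means compatible with $\hat b$. For each $w$, let $\tilde q$ and $\tilde p$ minimize, over probability densities bounded by $\kappa$,
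\begin{equation}\label{eq:ridge}
\frac{\|\ip{\hat b}{\tilde q}_Z-\hat v\|_w^2}{\eps_v^2}+\frac{\|\tilde q-\hat q\|_w^2}{\gamma_Z^2}
\qquad\text{and}\qquad
\frac{\|\ip{\hat b}{\tilde p}_M-\hat u\|_w^2}{\eps_u^2}+\frac{\|\tilde p-\hat p\|_w^2}{\gamma_M^2}.
\end{equation}
These are constrained ridge regressions. The solutions need not be consistent for $q$ and $p$. Let $\tilde\eta$ be $\hat\eta$ with $\hat u$ replaced by $\ip{\hat b}{\tilde p}_M$, $\hat v$ by $\ip{\hat b}{\tilde q}_Z$, and both $\hat{\bar u}$ and $\hat{\bar v}$ by $\ip{\hat b}{\tilde q\tilde p}$. This turns $\Gamma_1$ into $-\E_W\ip{\hat b}{(q-\tilde q)(p-\tilde p)}$.

Second, we isolate the directions in which this remainder is poorly controlled. The fits $\hat u$ and $\hat v$ say little about $p$ and $q$ along singular vectors of $\hat b$ with small singular values. For each $w$, write the singular value decomposition as $\hat b=\sum_l\hat\lambda_l\hat\phi_l(z)\hat\psi_l(m)$, and apply the Tikhonov filter
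\[
f_\tau=\sum_l\frac{\tau^2}{\hat\lambda_l^2+\tau^2}\,\hat\lambda_l\hat\phi_l\hat\psi_l,\qquad f_0=0,\qquad f_\infty=\hat b .
\]
Center the result as $f_\tau^\circ=f_\tau-\ip{f_\tau}{\tilde p}_M-\ip{f_\tau}{\tilde q}_Z+\ip{f_\tau}{\tilde q\tilde p}$.

Third, we estimate the part of the remainder due to $f_\tau$ by weighting:
\begin{equation}\label{eq:est}
\tilde U(O)=U(O;\tilde\eta)+R\,\frac{\one\{A=a'\}}{\hat g'}\,\hat h_M\,f_\tau^\circ,\qquad
\hat\theta_\tau=\frac{\sum_i\tilde U(O_i)}{\sum_iR_i}.
\end{equation}
We truncate such ratios to $[-1,1]$, and set them to zero if the denominator vanishes. Weighting has first-order bias, but here that bias is multiplied by the size of $f_\tau$, which is small.

\begin{theorem}[Risk and efficiency]\label{thm:est}
Let $B(0)=B_0+T$, and for $0<\tau\le\infty$, with $0\cdot\infty=0$, let
\[
B(\tau)=B_0+\delta_e\eps_v'+\delta_h\inf_{k\ge0}(\sigma_k+k^{1/2}\tau)+\eps_u\eps_v/\tau .
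\]
\begin{enumerate}[(i)]
\item For all admissible fits and all $\P\in\mathcal P(\hat\eta)$, we have $\E_\P|\hat\theta_\tau-\theta|\lesssim n^{-1/2}+B(\tau)$. Moreover, $\inf_\tau B(\tau)\lesssim B$.
\item Fix $\P$. Let the fits come from an independent sample, or from cross-fitting with a fixed number of folds, and suppose that $\P\in\mathcal P(\hat\eta)$ with probability tending to one. If $\tau\to0$, all radii except possibly $\gamma_Z,\gamma_M$ tend to zero, and $B(\tau)=o(n^{-1/2})$, then
\[
\sqrt n(\hat\theta_\tau-\theta)=n^{-1/2}\sum_iD(O_i)+o_\P(1).
\]
\end{enumerate}
\end{theorem}

In each row of Table~\ref{tab}, part (ii) applies whenever $\eps=\delta=n^{-\beta}$ with $\beta>\beta_0$. One takes $\tau=0$ in the first and last rows, $\tau=\eps^{(2\nu+1)/(4\nu+1)}$ in the second, and $\tau=\eps^{1/2}$ in the third.

\subsection{One-step estimator without tuning}

The last row of the table can be reached by a small change to the estimator of \citet{RWD}. Duplicate each target unit, and replace $M$ in the duplicate by a draw from $\mu_M$. Given $(A,M,W)=(a^\star,m,w)$, the odds that a record is an original equal $p(m\mid w)$. So $\hat p$ can be obtained by classification. \citet{RWD} fit a classifier of this kind as an intermediate step toward $\hat h_Z$, but use it only through that ratio. Retaining it gives the construction of \citet{Diaz} with the roles of $Z$ and $M$ exchanged.

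\begin{proposition}\label{prop:simple}
In the one-step estimator, replace $\hat u$ by $\ip{\hat b}{\hat p}_M$ and $\hat{\bar u}$ by $\ip{\hat v}{\hat p}$. With the common radii of Corollary~\ref{cor}, the risk is $\lesssim n^{-1/2}+\eps(\delta+\gamma_M)$, which is minimax when $\gamma_M\le\delta$. For fits as in Theorem~\ref{thm:est}(ii), the estimator is efficient if $\eps,\delta,\gamma_M\to0$ and $\eps(\delta+\gamma_M)=o(n^{-1/2})$.
\end{proposition}

\section{Limits to robustness}

A doubly robust estimator would work when either the weights or the regressions are correct, without being told which. No estimator does so uniformly, even for binary $Z$ and $M$ and a known outcome regression.

\begin{theorem}[No double robustness]\label{thm:nodr}
For every $K\ge2$ there are admissible fits with the following property. Let $\mathcal P_1\subset\mathcal M$ be the set on which $\hat g,\hat e,\hat c,\hat h_Z$ and $\hat b$ are exact. Let $\mathcal P_2\subset\mathcal M$ be the set on which every fit except $\hat h_Z$ is exact. On each set alone the minimax risk is $O(n^{-1/2})$, but for an absolute constant $C_0>0$ and every $n$,
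\[
\inf_{\hat\theta}\sup_{\P\in\mathcal P_1\cup\mathcal P_2}\E_\P|\hat\theta-\theta|\ge C_0 .
\]
\end{theorem}

In particular, no estimator attains the rate of Theorem~\ref{thm:main} without some knowledge of the radii.

Efficiency theorems are usually stated for a fixed distribution, whereas the least favorable distribution in Theorem~\ref{thm:main} changes with $n$. The next result shows that this is not the source of the difficulty.

\begin{theorem}[Failure at a fixed distribution]\label{thm:fixed}
Let $K=\infty$ and $1/2\ge\eps_n\downarrow0$. Let $\hat\theta_n$ be any sequence of estimators computed from the sample and from fits of $g,e,c,h_Z,b,u,v,\bar u,\bar v$. There are a distribution $\P\in\mathcal M$ and a nonrandom sequence of such fits for which $\hat g,\hat e,\hat c,\hat b$ are exact, the others are within $\eps_n$ of the truth in supremum norm, and
\[
\limsup_{n\to\infty}\P\left\{|\hat\theta_n-\theta|\ge\frac{C_0\,\eps_n}{\log^2(1/\eps_n)}\right\}\ge\frac13
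\]
for an absolute constant $C_0>0$.
\end{theorem}

Thus even uniform convergence of all these fits at rate $n^{-0.49}$ does not imply that $\sqrt n(\hat\theta_n-\theta)$ is bounded in probability, whichever estimator is used.

\section{Illustrative Example}

Consider a trial with $g=1/2$, variables $Z,M\in\{-1,1\}$, and a known outcome regression $b=\lambda zm$. Suppose the covariates define very many strata, and that we are given the fits $\hat h_Z=1$ and $\hat u=\hat v=\hat{\bar u}=\hat{\bar v}=0$. For $0<x\le1/2$, compare two populations.
\begin{enumerate}[1)]
\item In each stratum and in both arms, $Z$ and $M$ are independent with common mean $sx$. The sign $s=\pm1$ varies at random between strata. Then $\hat h_Z$ is exact, $\hat u$ and $\hat v$ are off by $\lambda x$, and $\theta=\lambda x^2$.
\item In each stratum and in both arms, $Z$ and $M$ have mean zero and correlation $x^2$. Then $\hat u$ and $\hat v$ are exact, $\hat h_Z$ is off by about $x^2$, and $\theta=0$.
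\end{enumerate}
Averaged over $s$, the first law of $(Z,M)$ equals the second. So the data cannot distinguish the populations until some stratum is sampled twice.

With $x=\lambda=0.1$, every fit is accurate to about $0.01$ in both populations. Yet the two values of $\theta$ differ by $0.001$, ten times the product of the errors. In general, $x=\delta^{1/2}$ and $\lambda=\eps/x$ give the gap $\eps\delta^{1/2}$. An estimate of $q$ with error much smaller than $x$ would reveal the signs and resolve the ambiguity.

When $Z$ and $M$ have more values, each stratum can use one of $k$ orthogonal patterns, chosen at random. Averaging over the patterns reduces the error of $\hat h_Z$ in the second population by a factor $k^{1/2}$ and leaves the gap unchanged. This produces the factor $K^{1/4}$ and, once $k$ is of order $\delta^{-2}$, the first-order rate.

\section{Discussion}

We have found the best rate at which interventional effects can be estimated from nuisance estimates of given accuracy. The practical conclusion is that a density ratio cannot substitute for a conditional density, and that the repair in Proposition~\ref{prop:simple} is inexpensive. The result also bears on the question of congeniality raised by \citet{RWD}. Our lower bounds use fits that all come from one distribution, and our upper bounds allow incompatible fits. Congeniality of the initial fits therefore does not change the worst-case rate.

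Several limitations should be noted. First, the lower bounds use distributions that vary roughly with $W$. They concern what follows from nuisance accuracy alone, and do not say that a particular learner must perform badly. Smoothness, or knowledge of the class from which the fits are chosen, can give faster rates, as it does for other parameters \citep{Robins08,Bonvini,Gu}. Nor do the bounds conflict with the simulations of \citet{RWD}, which involve a few binary variables and saturated models.

Second, we imposed two orderings on the radii, and we gave $\hat{\bar u}$ and $\hat{\bar v}$ the accuracy inherited from $\hat u$ and $\hat v$. The ordering $\eps_b\le\eps_u\wedge\eps_v$ can be dropped if $\eps_u$ and $\eps_v$ instead bound the distances of $\hat u$ and $\hat v$ from $\ip{\hat b}p_M$ and $\ip{\hat b}q_Z$, and $\hat{\bar u},\hat{\bar v}$ are omitted. The proof of Theorem~\ref{thm:main} is then unchanged. For other configurations we have upper bounds, obtained by enlarging the radii, but do not claim that they are sharp.

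Third, our constants depend on the positivity bound $\kappa$, which may be large in transport problems. We have not studied the estimators by simulation.

\appendix
\renewcommand{\thesection}{A\arabic{section}}

\section{Proofs of the upper bounds}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
We have $j_{a'}h_M=qp$. In the transported setting, the factor $(1-c)/c$ converts the law of $(W,Z,M)$ on $\{S=1,A=a'\}$ into that on $\{S=0,A=a'\}$. Hence $\E(\alpha f)=t\,\E_W\ip f{qp}$ for every bounded $f(z,m,w)$, and
\[
t^{-1}\E\{\hat\alpha(Y-\hat b)\}=t^{-1}\E\{(\hat\alpha-\alpha)(b-\hat b)\}+\theta-\E_W\ip{\hat b}{qp}.
\]
The mean of the rest of $U(O;\hat\eta)$, divided by $t$, is
\[
\E_W\Big\{\frac{g'}{\hat g'}\big(\ip{\hat u}q-\hat{\bar u}\big)+\frac{g^\star}{\hat g^\star}\big(\ip{\hat v}p-\hat{\bar v}\big)+\hat{\bar v}\Big\}.
\]
Adding the two displays proves the result.
\end{proof}

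\begin{lemma}\label{lem:risk}
Let $V$ be a function of $O$ with $\E V^2\lesssim1$ and $|t^{-1}\E V-\theta|\lesssim B'$, and let $\hat\theta$ be the truncated ratio $\sum_iV(O_i)/\sum_iR_i$. Then $\E|\hat\theta-\theta|\lesssim n^{-1/2}+B'$. If $\P$ is fixed, $V\to U(\cdot;\eta)$ in $L_2(\P)$ and $B'=o(n^{-1/2})$, then $\hat\theta$ is asymptotically linear with influence function $D$.
\end{lemma}

\begin{proof}
Let $\P_n$ be the empirical measure. Then
\[
|\hat\theta-\theta|\le 2t^{-1}|\P_n(V-\theta R)|+2\cdot\one\{\P_nR<t/2\},
\]
and the event has probability at most $4/(nt)$ by Chebyshev's inequality. This gives the first claim. For the second, write
\[
\P_n(V-\theta R)=t\,\P_nD+(\P_n-\P)\{V-U(\cdot;\eta)\}+(\E V-t\theta).
\]
The last two terms are $o_\P(n^{-1/2})$, and $\P_nR\to t$ in probability. Truncation has no asymptotic effect if $|\theta|<1$. If $|\theta|=1$, then $D=0$ and truncation only reduces the error.
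\end{proof}

For fits from an independent sample, or within each of finitely many folds, the same argument applies conditionally on the training data.

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Each objective in \eqref{eq:ridge} is strongly convex on a closed convex set. Its minimizer is therefore unique and depends continuously on the inputs. Likewise $f_\tau$ depends continuously on $\hat b(\cdot,\cdot,w)$ in $L_2$. All quantities thus have measurable versions.

\emph{Step 1: the ridge solutions.} Put $\Delta_q=q-\tilde q$ and $\Delta_p=p-\tilde p$. The true $q$ is feasible in \eqref{eq:ridge}, and $\|\ip{\hat b}q_Z-\hat v\|\le\kappa\eps_b+\eps_v\lesssim\eps_v$. So the $\E_W$-mean of the first objective is $\lesssim1$ at $q$, and hence at $\tilde q$. The triangle inequality gives $\|\Delta_q\|\lesssim\gamma_Z$ and $\|\ip{\hat b}{\Delta_q}_Z\|\lesssim\eps_v$. The latter norm is also at most $\|\Delta_q\|$, because $|\hat b|\le1$. Arguing in the same way for $p$, we get
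\begin{equation}\label{eq:step1}
\|\Delta_q\|\lesssim\gamma_Z,\quad\|\Delta_p\|\lesssim\gamma_M,\quad\|\ip{\hat b}{\Delta_q}_Z\|\lesssim\eps_v',\quad\|\ip{\hat b}{\Delta_p}_M\|\lesssim\eps_u' .
\end{equation}

\emph{Step 2: the bias of $U(O;\tilde\eta)$.} Apply Proposition~\ref{prop:bias} to $\tilde\eta$. Expanding $\Delta_q\Delta_p$ shows that $\Gamma_1=-\E_W\ip{\hat b}{\Delta_q\Delta_p}$.

The weight $\hat\alpha$ is a Lipschitz function of $(\hat g,\hat e,\hat c,\hat h_Z)$ on the admissible range. On the event where the indicators in $\alpha$ equal one, $(W,Z,M)$ has a bounded density with respect to the product of the target law of $W$, $\mu_Z$ and $\mu_M$. So the first term of $\Gamma_2$ is $\lesssim\eps_b(\delta_g+\delta_e+\delta_h+\delta_c)$. The two differences that multiply the errors in $g$ are $\ip{\hat b}{\Delta_q\tilde p}$ and $\ip{\hat b}{\tilde q\Delta_p}$. By \eqref{eq:step1}, their norms are $\lesssim\eps_v'$ and $\lesssim\eps_u'$. Hence $|\Gamma_2|\lesssim B_0$.

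If $\tau=0$ there is no correction term. The Cauchy--Schwarz inequality and \eqref{eq:step1} give $|\Gamma_1|\lesssim\min\{\eps_v'\gamma_M,\eps_u'\gamma_Z\}=T$, so the bias is $\lesssim B(0)$.

\emph{Step 3: the correction.} Let $\tau>0$ and $\omega=\hat\rho\,g'/\hat g'$. This is a bounded function of $(m,w)$ with $\|\omega-\rho\|\lesssim\delta_g+\delta_e$. The mean of the correction in \eqref{eq:est}, divided by $t$, is $\E_W\ip{f_\tau^\circ}{\omega\hat h_Zj_{a'}}$. Decompose
\[
\omega\hat h_Zj_{a'}=qp+\omega(\hat h_Z-h_Z)j_{a'}+(\omega-\rho)\,qp' .
\]
The first part contributes $\E_W\ip{f_\tau^\circ}{qp}=\E_W\ip{f_\tau}{\Delta_q\Delta_p}$. The second contributes $\lesssim\delta_h\|f_\tau^\circ\|\lesssim\delta_h\|f_\tau\|$. For the third, integrate over $z$ first and use
\[
\ip{f_\tau^\circ}q_Z=\ip{f_\tau}{\Delta_q}_Z-\ip{f_\tau}{\Delta_q\tilde p}.
\]
The filter multiplies each singular value by a number in $[0,1]$, so $\|\ip{f_\tau}{\Delta_q}_Z\|\le\|\ip{\hat b}{\Delta_q}_Z\|\lesssim\eps_v'$. The third part therefore contributes $\lesssim(\delta_g+\delta_e)\eps_v'$. Altogether,
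\begin{equation}\label{eq:total}
|t^{-1}\E\tilde U-\theta|\lesssim B_0+\delta_e\eps_v'+\delta_h\|f_\tau\|+\big|\E_W\ip{\hat b-f_\tau}{\Delta_q\Delta_p}\big| .
\end{equation}

\emph{Step 4: the filter.} If $\tau=\infty$, the last term of \eqref{eq:total} vanishes and $\|f_\tau\|\le1=\sigma_0$. Otherwise, since $\hat\lambda/(\hat\lambda^2+\tau^2)\le1/(2\tau)$,
\begin{align*}
|\ip{\hat b-f_\tau}{\Delta_q\Delta_p}|
&=\Big|\sum_l\frac{\hat\lambda_l}{\hat\lambda_l^2+\tau^2}\,\big(\hat\lambda_l\ip{\hat\phi_l}{\Delta_q}\big)\big(\hat\lambda_l\ip{\hat\psi_l}{\Delta_p}\big)\Big|\\
&\le\frac{1}{2\tau}\,\|\ip{\hat b}{\Delta_q}_Z\|_w\,\|\ip{\hat b}{\Delta_p}_M\|_w .
\end{align*}
By \eqref{eq:step1}, the mean of this over $W$ is $\lesssim\eps_u\eps_v/\tau$.

The $l$th filtered singular value is at most $\tau\wedge\hat\lambda_l$. Also, $(\sum_{l>k}\hat\lambda_l^2)^{1/2}$ is the distance from $\hat b$ to the kernels of rank at most $k$, and so is $1$-Lipschitz in $\hat b$. Therefore, for every $k$,
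\begin{equation}\label{eq:fsize}
\|f_\tau\|\le k^{1/2}\tau+\Big(\E_W\sum_{l>k}\lambda_l^2\Big)^{1/2}+\eps_b\le k^{1/2}\tau+\sigma_k+\eps_b .
\end{equation}
Since $\delta_h\eps_b\le B_0$, the bias is $\lesssim B(\tau)$.

\emph{Step 5: conclusion.} The function $U(O;\tilde\eta)$ is bounded and $\|f_\tau^\circ\|\lesssim1$, so $\E\tilde U^2\lesssim1$. Lemma~\ref{lem:risk} gives the risk bound. To see that $\inf_\tau B(\tau)\lesssim B$, use $\tau=0$ for $T$, $\tau=\infty$ for the term $k=0$ of $\Lambda$, and $\tau=(\eps_u\eps_v/\delta_h)^{1/2}k^{-1/4}$ for each term $k\ge1$.

For (ii), \eqref{eq:step1} and $\eps_b\to0$ show that the partial means in $\tilde\eta$ are consistent. For fixed $\P$, $\E_W\sum_{l>k}\lambda_l^2\to0$ as $k\to\infty$. The first inequality in \eqref{eq:fsize} then gives $\|f_\tau\|\to0$. Hence $\tilde U\to U(\cdot;\eta)$ in $L_2(\P)$, and Lemma~\ref{lem:risk} applies.
\end{proof}

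This proves the upper bound in Theorem~\ref{thm:main} for positive radii. The general case follows by letting positive radii decrease to the given ones, because $B$ is nondecreasing and upper semicontinuous in the radii.

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
Put $\Delta_v=\ip{\hat b}q_Z-\hat v$, so that $\|\Delta_v\|\lesssim\eps$. After the replacement, $\Gamma_1=\E_W\ip{\Delta_v}{\hat p-p}$, and so $|\Gamma_1|\lesssim\eps\gamma_M$. The two differences in $\Gamma_2$ are $\ip{\Delta_v}{\hat p}$ and $\ip{\hat v}p-\hat{\bar v}$. Both have norm $\lesssim\eps$, so $|\Gamma_2|\lesssim\eps\delta$. All fits in the estimating function are consistent if $\eps,\delta,\gamma_M\to0$. Now apply Lemma~\ref{lem:risk}. Minimaxity follows from Theorem~\ref{thm:main}, since $B\ge\eps\delta$.
\end{proof}

\section{Data generating mechanisms for the lower bound}\label{app:lower}

Random perturbations on many small cells are a standard device \citep{BM,Robins09,BKW}, and Mechanisms 1--3 below are of the usual kind. The term $\Lambda$ comes from Mechanism 4.

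\subsection{A reduction}

Call a law $\Q$ of $(S,A,Z,M,Y)$ a \emph{stratum law}, and let $\vartheta(\Q)$ be the value of $\theta$ when every stratum of $W$ has this law. In the nontransported setting, omit $S$. In all our stratum laws $S$ has mean $1/2$, and $Y\in\{-1,1\}$ has conditional mean $b$ if $A=a'$ and zero otherwise.

\begin{lemma}\label{lem:mix}
Let $\{\Q_\xi\}$ be a finite family of stratum laws, let $\xi$ be uniform, and let $\bar\Q=\E_\xi\Q_\xi$. Suppose that $\bar\Q$ and every $\Q_\xi$ satisfy the conditions of $\mathcal M$, \eqref{eq:class} and \eqref{eq:profile} for one set of admissible fits not depending on $w$. Then $\mathcal R_n$ is at least half of the \emph{gap} $|\E_\xi\vartheta(\Q_\xi)-\vartheta(\bar\Q)|$.
\end{lemma}

\begin{proof}
Let $W$ be uniform, and divide its range into $N$ cells of equal volume. Let $\bar\P$ use $\bar\Q$ in every cell. Let $\P_{\boldsymbol\xi}$ use $\Q_{\xi_i}$ in cell $i$, where $\xi_1,\dots,\xi_N$ are independent and uniform. All these distributions lie in $\mathcal P(\hat\eta)$.

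If $W_1,\dots,W_n$ fall in distinct cells, the other variables have conditional law $\bar\Q^{n}$ under both $\bar\P^n$ and the mixture $\E_{\boldsymbol\xi}\P_{\boldsymbol\xi}^n$. These two laws are therefore within $\binom n2/N$ in total variation. Also, $\theta(\P_{\boldsymbol\xi})$ has mean $\theta_1=\E_\xi\vartheta(\Q_\xi)$ and variance at most $1/N$. We may assume $|\hat\theta|\le1$. Twice the maximal risk is then at least
\[
\E_{\bar\P}|\hat\theta-\vartheta(\bar\Q)|+\E_{\boldsymbol\xi}\E_{\P_{\boldsymbol\xi}}|\hat\theta-\theta_1|-N^{-1/2}\ \ge\ |\theta_1-\vartheta(\bar\Q)|-n^2/N-N^{-1/2}.
\]
Let $N\to\infty$.
\end{proof}

\subsection{Orthogonal patterns}

Let $k$ be a power of four with $2k\le K$. We construct functions $\phi_1,\dots,\phi_k$ of $z$ and $\psi_1,\dots,\psi_k$ of $m$, with values in $\{0,\pm1\}$ and mean zero, such that for some $\pi_Z,\pi_M\in[1/2,1]$,
\begin{equation}\label{eq:patterns}
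\ip{\phi_l}{\phi_{l'}}=\pi_Z\one\{l=l'\},\qquad\ip{\psi_l}{\psi_{l'}}=\pi_M\one\{l=l'\},\qquad H=k^{-1/2}\sum_l\phi_l\psi_l\in\{0,\pm1\}.
\end{equation}
We use the classical regular Hadamard matrices. Take four orthogonal vectors $V_l\in\{\pm1\}^4$ with $V_1=(1,1,1,1)^\top$, and the signs $(s_l)=(1,-1,-1,-1)$. Since $\sum_lV_lV_l^\top=4I$, the matrix $\frac12\sum_ls_lV_lV_l^\top=V_1V_1^\top-2I$ has entries $\pm1$. Tensor powers give $k$ orthogonal vectors $V_l\in\{\pm1\}^k$ and signs $s_l$ for which $k^{-1/2}\sum_ls_lV_lV_l^\top$ has entries $\pm1$. For $k=1$, take $V_1=s_1=1$.

The range of $Z$ contains $2k$ disjoint cells of equal measure whose union has measure $\pi_Z\ge1/2$. Label them $(i,\pm)$ for $i\le k$. Set $\phi_l=\pm V_l(i)$ on cell $(i,\pm)$, and zero off the cells. Define $\psi_l=\pm s_lV_l(i)$ in the same way on the range of $M$. Then \eqref{eq:patterns} holds. When $k=1$ we write simply $\phi$ and $\psi$.

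\subsection{The mechanisms}

In the \emph{baseline} law, $S$ and $A$ are fair coins, $Z\sim\mu_Z$, $M\sim\mu_M$, and the four are independent. The fits will always be the nuisance parameters of the baseline law with a stated outcome regression $\hat b$. Thus $\hat g=\hat e=\hat c=1/2$ and $\hat h_Z=\hat q=\hat p=1$. Features that are not mentioned stay at baseline.

Let $s$ be a uniform random sign and $\iota=1/16$. All laws below satisfy the conditions of $\mathcal M$, and the error bounds hold pointwise. In Mechanisms 0--3, $b$ has rank at most one and $|b|\le1$, so \eqref{eq:profile} holds. We assume that the term being bounded is positive, since otherwise there is nothing to prove.

\paragraph{Mechanism 0: the term $n^{-1/2}$.} Let $b=\hat b=\frac12\operatorname{sign}(w_1-\frac12)$. Let the density of $W$ be either $1$ or $1+\operatorname{sign}(w_1-\frac12)/(4\sqrt n)$. Every fit is exact in both cases, and the values of $\theta$ differ by $1/(8\sqrt n)$. The Kullback--Leibler divergence between the two samples is at most $1/16$. Le Cam's two-point bound gives $\mathcal R_n\gtrsim n^{-1/2}$.

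\paragraph{Mechanism 1: the terms $\eps_b\delta_g$, $\eps_b\delta_e$, $\eps_b\delta_h$ and $\eps_b\delta_c$.} Let $\hat b=0$. Under $\Q_s$, multiply the baseline density of $(S,A,Z,M)$ by $1+\iota\delta s\zeta$ and put $b=\iota\eps_bs\zeta_0$, with the following choices.
\begin{center}
\begin{tabular}{llll}
\toprule
$\delta$ & $\zeta$ & $\zeta_0$ & Weights that change\\
\midrule
$\delta_g$ & $2\cdot\one\{A=a'\}-1$ & $1$ & $g$, $e$\\
$\delta_e$ (if $a'\ne a^\star$) & $\one\{A=a'\}\psi$ & $\psi$ & $e$\\
$\delta_h$ & $\phi\psi$ & $\phi\psi$ & $h_Z$\\
$\delta_c$ (if transported) & $\one\{S=1\}\psi$ & $\psi$ & $c$\\
\bottomrule
\end{tabular}
\end{center}
The listed weights change by at most $2\iota\delta$, and $q=p=1$. The outcome regression and the partial means are at most $\iota\eps_b$ in absolute value, and $\E_s\vartheta(\Q_s)=0$. Under $\bar\Q$, the law of $(S,A,Z,M)$ is the baseline and $b=\iota^2\eps_b\delta\zeta_0^2$. So \eqref{eq:class} holds throughout, and the gap is at least $\iota^2\eps_b\delta/4$.

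\paragraph{Mechanism 2: the terms $\delta_g\eps_v'$ and $\delta_g\eps_u'$.} Let $(\zeta,x)$ be $(\phi,\eps_v')$ or $(\psi,\eps_u')$, and let $b=\hat b=\zeta$. Under $\Q_s$, put $g'=(1+\iota\delta_gs)/2$ and $j_0=j_1=1+\iota xs\zeta$. Under $\bar\Q$ we then have $g=1/2$ and $j_a=1\pm\iota^2\delta_gx\zeta$, with the plus sign for $a=a'$.

In all these laws $h_Z=1$, and $g$ and $e$ are within $\delta_g$ of $1/2$. If $\zeta=\phi$, the only other changes are in $q,v,\bar u,\bar v$. If $\zeta=\psi$, they are in $p,u,\bar u,\bar v$. Each is at most $x$, so \eqref{eq:class} holds. Finally, $\E_s\vartheta(\Q_s)=0$ and $|\vartheta(\bar\Q)|\ge\iota^2\delta_gx/2$.

\paragraph{Mechanism 3: the term $T\wedge(\delta_e\eps_v')$, for $a'\ne a^\star$.} Put
\[
x=\gamma_Z,\qquad y=\gamma_M\wedge\delta_e,\qquad\lambda=\min\{1,\eps_v/x,\eps_u/y\},
\]
and let $b=\hat b=\lambda\phi\psi$. Under $\Q_s$, put $j_{a'}=1+\iota xs\phi$ and $j_{a^\star}=1+\iota ys\psi$. Then $h_Z=1$, the error in $q$ is at most $x$, and the errors in $p$ and $e$ are at most $y$. Also $|u|\le\lambda y\le\eps_u$, $|v|\le\lambda x\le\eps_v$, and $\bar u=\bar v=\iota^2\pi_Z\pi_M\lambda xy$. Under $\bar\Q$ all fits are exact and $\vartheta(\bar\Q)=0$. The gap is of order
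\[
\lambda xy=\min\{xy,\ \eps_vy,\ \eps_ux\}=T\wedge(\delta_e\eps_v').
\]

\paragraph{Mechanism 4: the term $L=T\wedge\Lambda$.} Suppose that $k$ is a power of four with $2k\le K$, and that $x,y,\lambda>0$ satisfy
\begin{equation}\label{eq:cond}
x\le\gamma_Z,\quad y\le\gamma_M,\quad\lambda x\le\eps_v,\quad\lambda y\le\eps_u,\quad xy\le4\delta_hk^{1/2},\quad\lambda k^{1/2}\le2\sigma_{k-1}.
\end{equation}
Let $b=\hat b=\iota\lambda\sum_l\phi_l\psi_l=\iota\lambda k^{1/2}H$. This has rank $k$ and $|b|\le\sigma_{k-1}$, so \eqref{eq:profile} holds. All the fitted partial means are zero.

Let $\xi=(s,l)$, with $l$ uniform on $\{1,\dots,k\}$ and independent of $s$. Under $\Q_\xi$, put
\[
j_0=j_1=(1+\iota xs\phi_l)(1+\iota ys\psi_l).
\]
Then $Z$ and $M$ are independent, so $\hat h_Z$ is exact, as are $\hat g,\hat e,\hat c$. The errors in $q$ and $p$ are at most $\iota x$ and $\iota y$. By \eqref{eq:patterns},
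\[
u=\iota^2\pi_M\lambda ys\,\phi_l,\qquad v=\iota^2\pi_Z\lambda xs\,\psi_l,\qquad\vartheta(\Q_\xi)=\bar u=\bar v=\iota^3\pi_Z\pi_M\lambda xy .
\]
Under $\bar\Q$,
\[
j_0=j_1=1+\iota^2xy\,k^{-1/2}H .
\]
Both marginals equal one. So every fit except $\hat h_Z$ is exact, $\vartheta(\bar\Q)=0$, and $|h_Z-1|\le2\iota^2xyk^{-1/2}\le\delta_h$. Thus \eqref{eq:class} holds throughout, and the gap is at least $\iota^3\lambda xy/4$.

It remains to satisfy \eqref{eq:cond} with $\lambda xy=L$. Since $0<L\le T$ and $L\le\Lambda\le\delta_h$, the radii $\eps_u,\eps_v,\delta_h$ are positive. Let $k_0\ge1$ be the smallest integer with $L^2\le\eps_u\eps_v\delta_hk_0^{1/2}$. In the term $k=k_0-1$ of $\Lambda$, the second entry of the maximum is less than $L$. Therefore
\begin{equation}\label{eq:k0}
L\le\delta_h\sigma_{k_0-1}.
\end{equation}
In particular $\sigma_{k_0-1}>0$, so $k_0\le K$. Let $k$ be the largest power of four not exceeding $1\vee(k_0/4)$. Then $k\le k_0<16k$ and $2k\le K$. If $K\ge4$, then also $4k\le K$.

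Put $X=\max\{L,\ L^2/(\eps_u\eps_v)\}$. Because $L\le T$, we have $L/\eps_u\le\gamma_Z$, $L/\eps_v\le\gamma_M$ and $L^2/(\eps_u\eps_v)\le X\le\gamma_Z\gamma_M$. We can therefore choose $x\in[L/\eps_u,\gamma_Z]$ and $y\in[L/\eps_v,\gamma_M]$ with $xy=X$. Put $\lambda=L/X\le1$. Then $\lambda x=L/y\le\eps_v$ and $\lambda y=L/x\le\eps_u$, which gives the first four conditions in \eqref{eq:cond}. The fifth holds because $X\le\delta_hk_0^{1/2}\le4\delta_hk^{1/2}$.

The sixth is immediate if $k_0=1$. If $k_0\ge2$, minimality of $k_0$ gives $X>\delta_h(k_0-1)^{1/2}$. By \eqref{eq:k0},
\[
\lambda k^{1/2}\le\frac{L}{\delta_h}\Big(\frac{k_0}{k_0-1}\Big)^{1/2}\le2\sigma_{k_0-1}\le2\sigma_{k-1}.
\]

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mix} and the mechanisms above, $\mathcal R_n$ is at least a constant times each of $n^{-1/2}$, the six terms of $B_0$, $T\wedge(\delta_e\eps_v')$ and $T\wedge\Lambda$. It is therefore at least a constant times their sum, which is at least $n^{-1/2}+B$.
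\end{proof}

\section{Remaining proofs}

\begin{proof}[Proof of Corollary~\ref{cor}]
With common radii, $B\asymp\eps\delta+T\wedge\Lambda$. If $\gamma_Z\wedge\gamma_M\le\delta$, then $T\le\eps\delta$, which gives the last row.

If no density is estimated, then $T=\eps$ and $\Lambda\ge\delta\wedge(\eps\delta^{1/2})\ge\eps\delta$. So $B\asymp\eps\wedge\Lambda$, and this remains true when $\eps_b=\delta_g=\delta_e=\delta_c=0$. For $\sigma_k=\one\{k<K\}$, we have $\Lambda=\delta$ if $K=\infty$, and $\Lambda=\delta\wedge(\eps\delta^{1/2}K^{1/4})$ otherwise. For $\sigma_k=(k+1)^{-\nu}$, we have $\Lambda=\delta$ if $\eps\ge\delta^{1/2}$. If $0<\eps<\delta^{1/2}$, the two entries of the maximum balance at $k\asymp(\delta^{1/2}/\eps)^{4/(4\nu+1)}$, which gives the second row. The case $\eps=0$ is trivial.

The upper bounds for the IDE and IIE follow by taking differences. For the lower bounds, we modify Mechanism 0, the $\delta_h$ case of Mechanism 1, and Mechanism 4, all with $a'=1$. In each of these, both arms have the same density $j$. Since $K\ge4$, we can choose $4k$ cells in the range of $M$, with $k=1$ in the first two mechanisms, and pair them to form the $2k$ cells used above. Let $\chi(m)$ equal $1$ and $-1$ on the two halves of each pair, and zero off the cells. Then $\chi$ is orthogonal to every function that is constant on each pair.

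Now give arm $1$ the density $j$ and the outcome regression $\chi b$. Give arm $0$ the density $j(1+\chi/2)$ and outcome regression zero. Modify the baseline law, and hence the fits, in the same way. This operation is linear in $(j,jb)$, so it commutes with averaging over $\xi$. It leaves $q$ and $h_Z$ unchanged in each arm, does not increase the rank or size of $b$, and makes $e$ a fixed known function.

In arm $0$ the mediator density is multiplied by $1+\chi/2$, which the factor $\iota$ absorbs. For $\theta(1,0)$ and $\theta(1,1)$, the function $v$ is multiplied by $\chi$. For $\theta(1,1)$, the functions $u,\bar u,\bar v$ vanish. For $\theta(1,0)$ they are multiplied by $1/2$, or by $\pi_M/2$ in Mechanism 0. All partial means for $\theta(0,0)$ vanish. So all the constraints still hold, $\theta(1,1)=\theta(0,0)=0$, and $\theta(1,0)$ is at least a quarter of its former value in absolute value. The IDE equals $\theta(1,0)$ and the IIE equals $-\theta(1,0)$, so both inherit the lower bounds.
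\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodr}]
Use Mechanism 4 with $k=x=y=\lambda=1$. In the proof of Lemma~\ref{lem:mix}, every $\P_{\boldsymbol\xi}$ then lies in $\mathcal P_1$, and $\bar\P$ lies in $\mathcal P_2$. The risk over the union is thus at least $\iota^3/8$. For the separate upper bounds, apply Lemma~\ref{lem:risk} with $V=\hat\alpha Y$ on $\mathcal P_1$, and with $V=R\,\hat{\bar v}$ on $\mathcal P_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We place a different scale of Mechanism 4 on each of infinitely many regions, and then apply Fatou's lemma. This is the usual route to lower bounds at a fixed distribution \citep[Chapter 3]{Gyorfi}.

Let $W$ be uniform, and partition its range into regions $I_1,I_2,\dots$, where $I_\ell$ has volume $1/\{\ell(\ell+1)\}$. On $I_\ell$, use the stratum laws of Mechanism 4 with $k=4^\ell$, $x=y=1$ and $\lambda=2^{-\ell}$, so that $b=\iota H$. Under each of them, the baseline fits of $g,e,c,b$ are exact, and those of $h_Z,u,v,\bar u,\bar v$ are within $2^{-\ell}$.

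Let $\ell(n)$ be the smallest $\ell\ge1$ with $2^{-\ell}\le\eps_n$. Choose $n_1<n_2<\cdots$ along which $\ell(n)$ is strictly increasing. Divide $I_{\ell(n_i)}$ into $2n_i^2$ equal cells, and treat every other region as a single cell.

Draw $\P$ at random as follows. Toss an independent fair coin for each region. On tails, use $\bar\Q$ throughout the region. On heads, use an independent $\Q_\xi$ in each of its cells. At sample size $n$, let the fits be the true nuisance parameters on $I_\ell$ for $\ell<\ell(n)$, and the baseline fits elsewhere. They have the required accuracy for every draw of $\P$. For each $n$ they take only finitely many values, so the probabilities below are measurable functions of the draw.

Fix $n=n_i$ and $\ell=\ell(n)$, and condition on all the random choices outside $I_\ell$. This determines the fits. As in Lemma~\ref{lem:mix}, the laws of the sample given heads and given tails on $I_\ell$ are within $\binom n2/(2n^2)\le1/4$ in total variation. The parameter $\theta$ is constant given each outcome of the coin, and its two values differ by at least
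\[
d_n=\frac{\iota^3\,2^{-\ell}}{4\ell(\ell+1)}\ \gtrsim\ \frac{\eps_n}{\log^2(1/\eps_n)},
\]
with an absolute implied constant. Hence $\P(|\hat\theta_n-\theta|\ge d_n/2)$, averaged over the draw of $\P$, is at least $(1-1/4)/2=3/8$. By the reverse Fatou lemma, the average of its upper limit along $n_i$ is also at least $3/8$. Some $\P$ therefore has upper limit at least $1/3$.
\end{proof}

\end{document}
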